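# One ideal tetrahedron: short proofs of the Charbonnier–David–Eynard theorems on the Delaunay measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charbonnier, David and Eynard proved that the Kähler form of the random Delaunay triangulation model is half the Weil–Petersson form. They also proved that the Delaunay triangulation maximizes its determinant, and that this determinant grows on average when a point is added. We derive all three results from the Laplacian of the volume of one ideal tetrahedron and the additivity of volume. The shorter proofs give more: maximality holds for the matrices themselves, and the growth constant improves from $\pi^2/8$ to $\pi^2/2$.

## 1. The theorem and earlier work

### Definitions

Let $Z=(z_1,\dots,z_{N+3})$ be distinct points of the Riemann sphere. Any three of them, labelled $z_1,z_2,z_3$, are held fixed. The others are finite and variable.

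The Bloch–Wigner function
$$L(\zeta)=\operatorname{Im}\operatorname{Li}_2(\zeta)+\log|\zeta|\,\arg(1-\zeta)$$
is smooth on $\mathbb C\setminus\{0,1\}$. It is the signed volume of the ideal tetrahedron $(0,1,\zeta,\infty)$ in $\mathbb H^3$ [Za]. For an oriented triangle $f=(a,b,c)$, the signed volume of $(a,b,c,\infty)$ is therefore
$$V(f)=L(s_f),\qquad s_f=\frac{c-a}{b-a}.$$
If a vertex of $f$ is $\infty$, then $V(f)=0$. Reversing the orientation of $f$ changes the sign of $V(f)$.

Let $m_f$ be the Möbius map sending $a,b,c$ to $0,1,\infty$, and let $B_f=\{\operatorname{Im}m_f>0\}$. For a counterclockwise triangle, $B_f$ is the open circumdisc.

For a collection $T$ of oriented triangles with vertices in $Z$, put
$$\mathcal A_T=-\sum_{f\in T}V(f),\qquad 
D_T=\Big(\frac{\partial^2\mathcal A_T}{\partial z_u\,\partial\bar z_v}\Big)_{u,v\ge4},\qquad
\Omega_T=\frac1{2i}\sum_{u,v}(D_T)_{uv}\,dz_u\wedge d\bar z_v .$$
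The combinatorics of $T$ is always held fixed when we differentiate. We use two kinds of triangulation.

* A *closed* triangulation is an oriented abstract triangulation of the sphere with vertex set $Z$. It has $2N+2$ faces and $3N+3$ edges. It is *Delaunay* if it subdivides the boundary of the hyperbolic convex hull of $Z$, oriented so that $B_f$ is the empty disc cut off by $f$. A flat hull is regarded as two-sided.
* A *planar* triangulation is a straight-line triangulation of the Euclidean convex hull of the finite points of $Z$, with all these points as vertices. As in [CDE], its faces are oriented counterclockwise. It is *Delaunay* if no $B_f$ contains a point of $Z$.

If $\infty\in Z$, joining the boundary to $\infty$ closes a planar triangulation. This preserves both $\mathcal A_T$ and the Delaunay property.

Write $D(Z)=D_T$ for a closed Delaunay triangulation $T$. We check in §2 that the choice of $T$ does not matter. The measure of the model and its total mass are
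$$d\mu=2^N\det D(Z)\prod_{v\ge4}d^2z_v,\qquad V_N=\int_{\mathbb C^N}d\mu .$$

Finally, for closed $T$, let $X_T(Z)$ be the hyperbolic surface glued from the ideal triangles that the faces of $T$ span in $\mathbb H^3$. For Delaunay $T$, this is the boundary of the convex hull with its intrinsic metric. The Weil–Petersson form $\Omega_{WP}$ is normalized as in [CDE]; see (6) below.

### Statement

**Theorem.**

**(A) Weil–Petersson identity.** For every closed triangulation $T$, and in particular for the Delaunay triangulation,
$$\Omega_T=\tfrac12\,X_T^*\Omega_{WP}.$$
Hence $\mu$ is the Weil–Petersson measure on $\mathcal M_{0,N+3}$.

**(B) Maximality.** Let $T$ and $T^*$ be planar triangulations of $Z$, with $T^*$ Delaunay. Then $0\le D_T\le D_{T^*}$ as Hermitian matrices. Hence
$$\det D_T\le\det D_{T^*},$$
with equality only if $T$ is Delaunay.

**(C) Growth.** For every $Z$,
$$\int_{\mathbb C}\det D(Z\cup\{w\})\,d^2w\ \ge\ (N+1)\frac{\pi^2}{2}\,\det D(Z).$$
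Hence $V_{N+1}\ge(N+1)\pi^2\,V_N$.

### What was known

David and Eynard [DE] introduced the model. They computed the contribution of each triangle to $D$, proved positivity, and identified $\mu$ with Lebesgue measure on the intersection angles $\theta_e$ of the circumcircles.

Charbonnier, David and Eynard proved (A) for Delaunay triangulations [CDE, §3.2] and the determinant inequality in (B) [CDE, Theorem 4.1]. They proved the integral inequality in (C) with the smaller factors
$$(N+1)\frac{\pi^2}8\qquad\text{and}\qquad (N+1)\frac{\pi^2}8+\frac18\sum_e\theta_e(2\pi-\theta_e)$$
[CDE, Theorems 4.2 and 4.3]. Part (C) implies both, because $\theta(2\pi-\theta)\le\pi^2$ and there are $3(N+1)$ edges.

I know of no other proofs of these local statements. Budd [Bu] and David and Scott [DS] quote the Weil–Petersson identity from [CDE]. Budd also derives the equality of *total* volumes independently, by enumerating maps. Given (A), more precise information on the numbers $V_N$ is available from [Zo] and [ST]. The improvement in (C) is therefore claimed only for the inequality at fixed $Z$.

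### What is new

The proofs are new, as are the matrix inequality in (B) and the constant in (C). The following steps of [CDE] are removed.

| Part | Steps in [CDE] | Replaced by |
|---|---|---|
| (A) | The factorization $D=\frac1{4i}AEA^\dagger$ from [DE]; a splitting into length and angle forms; a trigonometric proof that these forms agree | The product rule for the Laplacian |
| (B) | A cofactor expansion; an appendix computing the effect of a flip; a covariance lemma to change the fixed points at each flip | A flip adds one tetrahedron |
| (C) | Maximality; the covariance lemma; two families of regions bounded by circular arcs; a second appendix | A new point adds one tetrahedron for each face it sees |

No lemma of [CDE] or [DE] is used. Like [CDE], we use Penner's formula for $\Omega_{WP}$ in (A) and Lawson's flip algorithm in (B). The use of horospheres in (A) follows [CDE].

Viewing a flip as a tetrahedron is classical [STT], as is the insertion procedure in §5 [Bo, Wa]. Part (B) is analogous to Rippa's theorem for the Dirichlet energy [Rp].

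## 2. One tetrahedron

### The Laplacian of the volume

Write $\zeta=x+iy$ and $\rho=-\partial_\zeta\partial_{\bar\zeta}L=-\frac14\Delta L$.

**Lemma.**
$$2\rho\,dx\wedge dy=d\log|\zeta|\wedge d\log|1-\zeta|=d\arg\zeta\wedge d\arg(1-\zeta)=\frac{y\,dx\wedge dy}{|\zeta|^2|1-\zeta|^2}.\tag{1}$$

*Proof.* Locally write $\log\zeta=p+i\tilde p$ and $\log(1-\zeta)=q+i\tilde q$. Then $L$ is a harmonic function plus the product $p\tilde q$ of two harmonic functions. By the Cauchy–Riemann equations,
$$\Delta L=2\nabla p\cdot\nabla\tilde q=-2(p_xq_y-p_yq_x).$$
This is the first equality. The second holds because $\nabla\tilde p$ and $\nabla\tilde q$ are $\nabla p$ and $\nabla q$ rotated by a right angle. The third follows from $\nabla p=(x,y)/|\zeta|^2$ and $\nabla q=(x-1,y)/|1-\zeta|^2$. ∎

Now let $\zeta$ be a holomorphic function of the variable points, omitting the values $0$ and $1$. By the chain rule, the complex Hessian of $-L(\zeta)$ is
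$$H[\zeta]=\Big(\rho(\zeta)\,\frac{\partial\zeta}{\partial z_u}\,\overline{\frac{\partial\zeta}{\partial z_v}}\Big)_{u,v}.\tag{2}$$
By (1), **$H[\zeta]$ is positive semidefinite where $\operatorname{Im}\zeta\ge0$, and vanishes where $\zeta$ is real.** Also
$$D_T=\sum_f H[s_f],\tag{3}$$
where the sum is over the faces with finite vertices.

### Additivity of the volume

For $f=(a,b,c)$ and any fourth point $w$,
$$V(a,b,w)+V(b,c,w)+V(c,a,w)-V(a,b,c)=L(m_f(w)).\tag{4}$$
This is the classical five-term relation [Za]. By Möbius invariance, the right side is the signed volume of the tetrahedron $(w,a,b,c)$. In the Klein model this tetrahedron is a Euclidean simplex, so it is the signed sum of the cones from the point $\infty$ over its four faces. That sum is the left side.

Let $T'$ come from $T$ by a *flip*, which replaces the faces $f=(a,b,c)$ and $(b,a,w)$ by $(b,c,w)$ and $(c,a,w)$. Then (4) says that $\mathcal A_{T'}=\mathcal A_T-L(m_f(w))$. Hence
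$$D_{T'}=D_T+H[m_f(w)].\tag{5}$$

We record two consequences.

* *The choice of Delaunay triangulation does not matter.* Two choices differ by flips inside inscribed polygons. For these flips $m_f(w)$ is real, so the last term of (5) vanishes.
* *$D(Z)\ge0$.* Summing (4) over a closed $T$ gives $\mathcal A_T=\sum_fL(m_f(w))$ for any auxiliary point $w$. Thus $\mathcal A_T$ is Möbius invariant, and we may take $z_1=\infty$. No finite Delaunay face is then clockwise, so every term of (3) is positive semidefinite.

## 3. Proof of (A)

We recall Penner's formula [P1, P2]. Take a cusped hyperbolic surface with an ideal triangulation and a horocycle at each cusp. Let $\lambda_e=e^{\delta_e/2}$, where $\delta_e$ is the signed distance along the edge $e$ between the horocycles at its ends. The $\lambda_e$ are coordinates on decorated Teichmüller space, and the Weil–Petersson form pulls back to
$$\Omega_{WP}=\sum_{f=(a,b,c)}\big(d\ell_{ab}\wedge d\ell_{bc}+d\ell_{bc}\wedge d\ell_{ca}+d\ell_{ca}\wedge d\ell_{ab}\big),\qquad \ell_e=\log\lambda_e.\tag{6}$$
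The sign and overall constant here are those of [CDE].

In the upper half-space, place a horosphere of Euclidean diameter $1$ at each finite point of $Z$. At $\infty$, use the plane of height $1$. These horospheres cut out closed horocycles on $X_T(Z)$, so its ends are cusps.

For finite $a$ and $b$, invert in the unit sphere about $a$. The horosphere at $a$ becomes the plane of height $1$, and the one at $b$ becomes a horosphere of diameter $|a-b|^{-2}$. Thus $\lambda_{ab}=|a-b|$. Also $\lambda_{a\infty}=1$, so a face through $\infty$ contributes nothing to (6), just as it contributes nothing to $\Omega_T$.

For any other face $f=(a,b,c)$ we have $|s_f|=\lambda_{ca}/\lambda_{ab}$ and $|1-s_f|=\lambda_{bc}/\lambda_{ab}$. Since $\frac1{2i}d\zeta\wedge d\bar\zeta=-dx\wedge dy$, equations (1)–(3) show that $f$ contributes to $2\Omega_T$ the form
$$d\log|1-s_f|\wedge d\log|s_f|=(d\ell_{bc}-d\ell_{ab})\wedge(d\ell_{ca}-d\ell_{ab}).$$
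This is the term of $f$ in (6). Summing over faces gives $2\Omega_T=X_T^*\Omega_{WP}$. The argument is unchanged if all the finite points are allowed to vary.

Taking top powers gives $d\mu=|(2\Omega_T)^N|/N!=|X_T^*\Omega_{WP}^N|/N!$ wherever $T$ is Delaunay. Configurations are identified with $\mathcal M_{0,N+3}$ by Rivin's theorem [Rv]: each complete finite-area hyperbolic punctured sphere is the boundary of a convex ideal polyhedron, possibly flat, unique up to isometry. ∎

## 4. Proof of (B)

All faces of $T$ are counterclockwise, so $D_T\ge0$ by (3).

Lawson's algorithm [La] turns any planar triangulation into a Delaunay one by finitely many flips, each with $w\in B_f$ in the notation of (5). This condition says that $\operatorname{Im}m_f(w)>0$. So each flip adds a positive semidefinite matrix, and $D_T\le D_{T^*}$. The determinant is monotone on positive semidefinite matrices, which proves the inequality.

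For the equality case, let $\xi\in\ker D_T$, extended by zero at the fixed points. By (3), $ds_f(\xi)=0$ for every $f$. So on the vertices of each face, $\xi$ agrees with a complex affine function. Adjacent faces share two vertices, so this function is the same for all faces. It vanishes at two finite fixed points, hence $\xi=0$ and $D_T>0$.

Each flip involves at least one variable point, and a cross-ratio has nonzero derivative in each of its arguments. So each flip adds a nonzero positive semidefinite matrix to a positive definite one, and strictly increases the determinant. ∎

**Remark on conventions.** Part (B) covers both normalizations of [DE]: a vertex at $\infty$, or a fixed triangular outer face, which adds only a constant to $\mathcal A_T$. For these closed triangulations $\mathcal A_T$ is Möbius invariant. Changing the chart or the three fixed points therefore transforms all the matrices $D_T$ by one congruence, and (B) is preserved.

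If any other outer faces are added to both $T$ and $T^*$, then $D_T\le D_{T^*}$ still holds. The determinant inequality follows whenever $D_T\ge0$, a condition on which the proof in [CDE] also rests.

## 5. Proof of (C)

Let $T$ be a closed Delaunay triangulation of $Z$. Discarding a null set, assume that $w$ lies on none of its circumcircles.

In the Klein model, the faces of the convex hull visible from $w$ are those with $w\in B_f$. Remove them and join the boundary of the hole to $w$. This gives the boundary of the new hull, and so a Delaunay triangulation $T'$ of $Z\cup\{w\}$.

Sum (4) over the visible faces. For an edge shared by two visible faces, the terms $V(a,b,w)$ and $V(b,a,w)$ cancel. What remains is
$$\mathcal A_{T'}=\mathcal A_T-\sum_{f:\,w\in B_f}L(m_f(w)).$$
Taking complex Hessians, with $w$ as the last variable, gives
$$D(Z\cup\{w\})=\begin{pmatrix}D(Z)&0\\0&0\end{pmatrix}+\begin{pmatrix}S&v\\v^*&\sigma\end{pmatrix},
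\qquad\text{where}\quad
\begin{pmatrix}S&v\\v^*&\sigma\end{pmatrix}=\sum_{f:\,w\in B_f}H[m_f(w)]\ \ge\ 0.$$
By (2), the corner entry is
$$\sigma(w)=\sum_{f:\,w\in B_f}\rho(m_f(w))\,|m_f'(w)|^2.$$
It is positive because at least one face is visible. The Schur complement $S-vv^*/\sigma$ is positive semidefinite, and so is $D(Z)$. Therefore
$$\det D(Z\cup\{w\})=\sigma\,\det\!\big(D(Z)+S-vv^*/\sigma\big)\ \ge\ \sigma(w)\det D(Z).\tag{7}$$

It remains to integrate $\sigma$. Substituting $\zeta=m_f(w)$ in each of the $2N+2$ discs gives
$$\int_{\mathbb C}\sigma(w)\,d^2w=(2N+2)\int_{y>0}\rho\,dx\,dy.$$
The angles $\alpha=\arg\zeta$ and $\beta=-\arg(1-\zeta)$ of the triangle $(0,1,\zeta)$ map the upper half-plane diffeomorphically onto $\{\alpha,\beta>0,\ \alpha+\beta<\pi\}$. This region has area $\pi^2/2$. By (1), the absolute Jacobian is $2\rho$, so $\int_{y>0}\rho\,dx\,dy=\pi^2/4$.

Integrating (7) over $w$ now proves the first inequality of (C). Integrating over the other variable points, with the factor $2^{N+1}$, gives $V_{N+1}\ge(N+1)\pi^2V_N$. ∎

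For $N=0$, (7) is an equality. So $\pi^2/2$ is the best constant valid for all $N$.

## 6. Complement: the angle measure

The proof of the theorem is complete. Part (A) is often quoted together with the result of [DE] that $\mu$ is Lebesgue measure on the angles. That result also follows quickly from (1), so the whole passage from angles to Weil–Petersson measure can be made without [DE].

Let $N\ge1$, and let $T$ be the Delaunay triangulation of a generic $Z$. Its angles lie in the affine space
$$\Theta=\Big\{\theta\in\mathbb R^{\text{edges}}:\ \sum_{e\ni v}\theta_e=2\pi\text{ for all vertices }v\Big\}.$$
Normalize Lebesgue measure $\nu$ on $\Theta$ so that the lattice of integer vectors parallel to $\Theta$ has covolume $1$.

**Proposition** (David–Eynard). *The map $Z\mapsto\theta$ pulls the density of $\nu$ back to that of $\mu$.*

*Proof.* Put $\phi_{ab}=\arg(b-a)$, with $d\phi_e=0$ for edges through $\infty$. Let $E_{ee'}$ be $1$ if $e'$ follows $e$ in a face, $-1$ if it precedes $e$, and $0$ otherwise. The edge between the faces $(a,b,c)$ and $(b,a,w)$ has angle
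$$\theta_{ab}=\pi-\arg\frac{(b-c)(a-w)}{(a-c)(b-w)}.$$
This formula and the computation of §3, with the argument version of (1), give
$$d\theta=-E\,d\phi,\qquad 2\Omega_T=\tfrac12\sum_{e,e'}E_{ee'}\,d\phi_e\wedge d\phi_{e'}.\tag{8}$$

We claim that the kernel of $E$ on $(\mathbb R/\mathbb Z)^{\text{edges}}$ consists of the vectors $t_{ab}=g_a+g_b$, with $g\in(\mathbb R/\mathbb Z)^{\text{vertices}}$. This is the circle-valued version of the fact that length cross-ratios determine a discrete conformal class [BPS].

The equation $(Et)_{ab}=0$ reads $t_{bc}-t_{ca}+t_{aw}-t_{wb}=0$, so these vectors lie in the kernel. Conversely, suppose $Et=0$. On one face, solve for $g$ by choosing $g_a$ with $2g_a=t_{ab}+t_{ca}-t_{bc}$. The equation $(Et)_{ab}=0$ says exactly that the solution extends across $ab$. Continuing around a vertex $v$ preserves $g_v$, which determines the solution on each face at $v$. Since the sphere is simply connected, $g$ is globally defined. This proves the claim.

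The map $g\mapsto t$ has finite kernel. So the kernel of $E$ is a connected torus of dimension $N+3$.

By the normal form for integer alternating matrices, there is a unimodular $U$ with
$$U^{\mathsf T}EU=k_1J\oplus\dots\oplus k_rJ\oplus0,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad k_j\in\mathbb Z_{>0}.$$
The same kernel is thus $\prod_j(\mathbb Z/k_j)^2\times(\mathbb R/\mathbb Z)^{3N+3-2r}$. Hence $r=N$ and every $k_j=1$.

Over $\mathbb R$, the image of $E$ is the orthogonal complement of the vectors $(g_a+g_b)$, which is the direction space of $\Theta$. So the first $2N$ entries of $\eta=U^{\mathsf T}\theta$ are coordinates on $\Theta$, and $\nu=d\eta_1\cdots d\eta_{2N}$. In these coordinates (8) becomes
$$2\Omega_T=\sum_{j=1}^Nd\eta_{2j-1}\wedge d\eta_{2j}.$$
Taking the $N$-th power and dividing by $N!$ finishes the proof. ∎
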